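\RequirePackage{fix-cm}
\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}

\begin{document}

\title{Separators and the Diameter of Graph Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The associahedron of an arbitrary connected graph with $n$ vertices is shown to have diameter between $\Omega(h/\log n)$ and $2h$, where $h$ is the least total depth of a search tree on that graph. Both bounds have the best possible order, and the lower one is attained by cyclohedra. The diameter is further determined up to a constant factor for all graphs of bounded treewidth, and for grids, hypercubes, and expanders.
\end{abstract}

\section{Introduction}

Michael Carr and Satyan Devadoss have attached to every connected graph $G$ with $n$ vertices a simple polytope of dimension $n-1$, the associahedron of $G$ \cite{CD}. Its vertices are the search trees on $G$ and its edges are the rotations between them. Paths give the classical associahedra, cycles give cyclohedra, and complete graphs give permutohedra. The diameter of this polytope will be denoted by $\Delta(G)$.

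Daniel Sleator, Robert Tarjan, and William Thurston proved that classical associahedra of large dimension $d$ have diameter $2d-4$ \cite{STT}. Lionel Pournin extended this to all $d>9$ \cite{P14}, and then showed that cyclohedra have diameter $5d/2+O(\sqrt d)$ \cite{P17}. Since permutohedra have quadratic diameter, one is led to ask which property of $G$ decides where $\Delta(G)$ falls between these extremes.

Thibault Manneville and Vincent Pilaud have shown that $\Delta(G)$ is non-decreasing under edge addition and at least the number of edges of $G$ \cite{MP}. Jean Cardinal, Stefan Langerman, and Pablo P\'erez-Lantero found that its largest value over trees has order $n\log n$ \cite{CLP}, and Benjamin Aram Berendsohn determined its order for caterpillars \cite{Ber} (see also \cite{BerT}). Jean Cardinal, Lionel Pournin, and Mario Valencia-Pabon bounded it above in terms of treedepth and treewidth, and treated trivially perfect graphs and some complete bipartite graphs \cite{CPV}. These results leave polynomial gaps. They place the diameter between $n\log n$ and $n^{3/2}$ for the square grid, and give no lower bound beyond $n\log n$ for graphs of bounded degree.

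In this article, $\Delta(G)$ is determined up to a logarithmic factor for every graph. Call $s_r(G)$ the least number of vertices whose deletion from $G$ leaves only components with at most $r$ vertices. It is shown that
\begin{equation}\label{eq.main}
2^{-21}\max_r\, r\,s_r(G)\leq\Delta(G)\leq4\sum_r r\,s_r(G)\mbox{,}
\end{equation}
where $r$ ranges over the powers of two less than $n$. If $h(G)$ is the least total depth of a search tree on $G$, one further obtains
$$
\Omega\!\left(\frac{h(G)}{\log n}\right)\leq\Delta(G)\leq2h(G)\mbox{.}
$$
Paths and cycles attain the order of the lower bound, and complete graphs that of the upper bound. Hence, up to a constant, the logarithmic saving observed in associahedra and cyclohedra is the largest possible. The two sides of (\ref{eq.main}) often have the same order. For instance, $\Delta(G)$ has order $n^{3/2}$ for the square grid and $n^2$ for cubic expanders.

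A refinement $\Lambda(G)$ of $h(G)$, which discounts long chains of cut vertices, is also introduced. It is shown that $\Delta(G)=O(\Lambda(G))$ for all graphs, and that $\Delta(G)=\Theta(\Lambda(G))$ for graphs of bounded treewidth, and in particular for all trees.

Search trees are described in Section \ref{sec.up}, where the upper bounds are proven. Distant pairs of search trees are built in Section \ref{sec.pairs} from nested subgraphs called towers. The lower bound in (\ref{eq.main}) is derived in the same section from an existence theorem for towers and from an inequality on the distance of these pairs. The former is proven in Section \ref{sec.del}, by improving a partition in the spirit of Chandra Chekuri and Julia Chuzhoy \cite{CC}. The latter is proven in Section \ref{sec.ineq}, using a form of the tangle matroid of Neil Robertson and Paul Seymour \cite{RS}. Graphs of bounded treewidth are treated in Section \ref{sec.tw}, and what remains open is discussed in Section \ref{sec.disc}.

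\section{Upper bounds on the diameter of graph associahedra}\label{sec.up}

Throughout the article, $G$ is a connected simple graph whose vertex set $V$ has size $n\geq2$. A subset of $V$ is identified with the subgraph it induces.

\begin{definition}
A search tree on a connected graph consists of a vertex, its root, whose subtrees are search trees on the components left by deleting that vertex. The tube of a vertex is the set of its descendants, itself included.
\end{definition}

An ordering of $V$ determines a search tree: the tube of $v$ is the component of $v$ once the vertices that precede $v$ are deleted. The orderings that determine a given tree are its linear extensions. Consider the exchange of two consecutive vertices $u$ and $v$ in an ordering, where $u$ comes first, and call $X$ the set of the vertices that precede both. If $u$ and $v$ lie in different components of $G-X$, the tree does not change, and any two orderings of the same tree are related by such exchanges. Otherwise, the exchange is called \emph{effective}. In this case $v$, which was a child of $u$, becomes its parent and takes over its tube. The tubes of the vertices other than $u$ and $v$ do not change. This operation on trees is a \emph{rotation}.

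Search trees and rotations form the graph of the associahedron of $G$ \cite{CD,CPV}. Therefore, the distance $\delta(\sigma^-,\sigma^+)$ of the trees determined by orderings $\sigma^-$ and $\sigma^+$ is the least number of effective exchanges in a sequence of exchanges from $\sigma^-$ to $\sigma^+$. The following goes back to \cite{MP}.

\begin{lemma}\label{lem.sub}
If $H_1,\ldots,H_p$ are disjoint connected subsets of $V$, then $\Delta(G)$ is at least $\Delta(H_1)+\cdots+\Delta(H_p)$. Moreover, $\Delta(G)\geq n-1$.
\end{lemma}
\begin{proof}
Pick two orderings of $V$ whose restrictions to each $H_i$ have distance $\Delta(H_i)$. A sequence of exchanges between them restricts to each $H_i$, and an exchange that is effective in $H_i$ is effective in $G$. For the second statement, note that reversing an ordering requires exchanging the ends of every edge. \qed
\end{proof}

The total depth of a search tree is the sum of $|t|-1$ over its tubes $t$. Its least value $h(G)$ bounds the diameter by the argument used for treedepth in \cite{CPV}.

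\begin{theorem}\label{thm.up}
$\Delta(G)\leq2h(G)\leq4\sum_r r\,s_r(G)$, where $r$ ranges over the powers of two less than $n$.
\end{theorem}
\begin{proof}
Let $T$ have total depth $h(G)$. In any search tree, the root of $T$ can be lifted to the top by at most $n-1$ rotations. Recursing in the subtrees, one reaches $T$ within $h(G)$ rotations. This proves the first inequality.

For each power of two $r$, let $Y_r$ be a set that realizes $s_r(G)$. List these sets by decreasing $r$, and then the other vertices. A vertex first listed within $Y_r$ has a tube of size at most $2r$, and the other vertices have tubes of size $1$. \qed
\end{proof}

For paths and cycles, this bound has order $n\log n$. It can be corrected as follows. Given vertices $a$ and $b$ of a connected graph $H$, call $P(a,b)$ the set of the vertices that lie on every path from $a$ to $b$. They appear in the same order on all these paths, and each separates the earlier ones from the later ones.

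\begin{definition}
Call $\lambda(H)$ the least size of $H\setminus P(a,b)$ over all $a$ and $b$, and
$$
\Lambda(G)=n+\min_T\sum_t\lambda(t)\mbox{,}
$$
where $T$ ranges over the search trees on $G$ and $t$ over the tubes of $T$.
\end{definition}

Note that $\lambda(H)=0$ exactly when $H$ is a path, and that $\Lambda(G)\leq n+h(G)$. Moreover, $\lambda(H')\leq\lambda(H)$ when $H'$ is a connected subset of $H$. Indeed, the vertices of $P(a,b)$ in $H'$, if any, lie on every path between the first and the last of them.

\begin{theorem}\label{thm.up2}
$\Delta(G)\leq68\Lambda(G)$.
\end{theorem}
\begin{proof}
Go through the vertices $v$ in an ordering that determines a tree realizing $\Lambda(G)$. As long as $v$ has not been deleted and its component has a vertex of degree at least $3$, delete such a vertex closest to $v$. This happens at most twice for each $v$, because each deletion either removes $v$ or frees one end of the maximal path of vertices of degree at most $2$ through $v$. The component in which the deletion takes place contains no vertex preceding $v$, so it lies in the tube of $v$. One obtains vertices $r_1,r_2,\ldots$ such that $r_j$ has degree at least $3$ in its component $H_j$ of $G_j=G-\{r_1,\ldots,r_{j-1}\}$, and
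$$
\sum_j\lambda(H_j)\leq2(\Lambda(G)-n)\mbox{.}
$$
The components that remain at the end are paths and cycles.

Starting from any search tree, lift each $r_j$ in turn to the top of the subtree on $H_j$. During step $j$, call a vertex of $G_j$ \emph{settled} when all the vertices of its tube have degree at most $2$ in $G_j$. Only $r_j$ and its ancestors will be rotated during this step. Hence, settled vertices remain settled.

Let $a$ and $b$ realize $\lambda=\lambda(H_j)$, and note that $\lambda\geq1$. Call \emph{plain} the vertices of $P(a,b)\setminus\{a,b\}$ that have degree $2$ in $H_j$. A vertex outside $P(a,b)$ has at most two neighbors in that set. Thus at most $3\lambda+2\leq5\lambda$ vertices of $H_j$ are not plain. Consider the branch from the top of the subtree on $H_j$ to $r_j$, and call \emph{layers} the differences between consecutive tubes along it.

If there are more than $17\lambda$ layers, then three consecutive layers contain only plain vertices. Each of the three corresponding ancestors of $r_j$ splits $H_j$ into the side of $a$ and the side of $b$. Two of them have $r_j$ on the same side. Call $p$ the higher one and $p'$ the lower one. The tube of $p'$ contains $r_j$ and avoids $p$, so $p'$ separates $p$ from $r_j$. Lift $p'$ above $p$ by at most two rotations. The new tube of $p$ is contained in the three layers, and $p$ becomes settled.

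Repeat this until there are at most $17\lambda$ layers, and then lift $r_j$. Over all the steps, at most $2n+34(\Lambda(G)-n)$ rotations are performed. Any two trees obtained in this way differ only within the final paths and cycles. By the upper bounds for associahedra and cyclohedra \cite{STT,P17}, their distance is at most $5n/2$, and the result follows. \qed
\end{proof}

\section{Distant pairs of search trees}\label{sec.pairs}

Consider a probability measure $\mu$ on $V$ and a positive integer $k$. A subset of $V$ is \emph{heavy} when its measure is greater than $2/3$. A subset $K$ of $V$ is \emph{$k$-solid} when $K-Z$ has a heavy component whenever $|Z|<k$. Any superset of a $k$-solid set is $k$-solid. For $C\subset K$, call $N_K(C)$ the set of the vertices of $K\setminus C$ adjacent to $C$. These are the neighbors of $C$ in $K$.

\begin{definition}
A tower of order $k$ and height $m$ consists of a probability measure $\mu$ and of $k$-solid sets $K_0\subset\cdots\subset K_m$ such that, whenever $0\leq i<m$, every heavy subset of $K_i$ has at least $k$ neighbors in $K_{i+1}$.
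\end{definition}

Given a $k$-solid set $K$ and a subset $X$ of $V$, let $\rho_K(X)$ be the least value of $|N_K(C)|$ over the heavy subsets $C$ of $K\setminus X$, or $k$ if there is no such value below $k$. This is a weighted form of the rank function of a tangle \cite{RS}.

\begin{lemma}\label{lem.rank}
Let $K\subset K'$ be $k$-solid sets.
\begin{itemize}
\item[(i)] The function $\rho_K$ is non-decreasing, $\rho_K(\emptyset)=0$, and $\rho_K\leq\rho_{K'}$.
\item[(ii)] If $\rho_K(X)<k$, then one of the sets that realize $\rho_K(X)$ is contained in all the others. This set is connected. Adding a vertex $u$ to $X$ increases $\rho_K$ by $1$ if $u$ belongs to this set, and leaves $\rho_K$ unchanged otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
The following observation is used repeatedly. Let $A\subset K'$ have measure greater than $1/3$, and let $Z$ contain $N_{K'}(A)$, with $|Z|<k$. The heavy component of $K-Z$ meets $A$. It is therefore contained in $A\setminus Z$, and its neighbors in $K$ belong to $Z$. This gives $\rho_K\leq\rho_{K'}$, and the rest of (i) is immediate.

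Now take $K'=K$, and let $C$ and $C'$ realize $\rho_K(X)<k$. The size of $A\cup N_K(A)$ is a submodular function of $A$. Hence
$$
|N_K(C\cap C')|+|N_K(C\cup C')|\leq2\rho_K(X)\mbox{.}
$$
As $C\cup C'$ is heavy and avoids $X$, the set $C\cap C'$ has at most $\rho_K(X)$ neighbors. Its measure is greater than $1/3$, so it is heavy by the observation, and it realizes $\rho_K(X)$. Thus there is a least set $C$ that realizes $\rho_K(X)$. By the observation, it is the heavy component of $K-N_K(C)$.

Adding $u$ to $X$ increases $\rho_K$ exactly when $u\in C$. The increase is at most $1$: this is clear if $\rho_K(X)=k-1$, and otherwise follows from the observation with $Z=N_K(C)\cup\{u\}$. \qed
\end{proof}

Two orderings of $V$ can now be associated with a tower. The ordering $\sigma^-$ lists $V\setminus K_m$, then $K_m\setminus K_{m-1}$, and so on, ending with $K_0$. The ordering $\sigma^+$ begins with vertices $b_1,\ldots,b_k$ such that $\rho_{K_0}(\{b_1,\ldots,b_j\})=j$ for all $j\leq k$. These vertices exist by Lemma \ref{lem.rank}. The following inequality will be proven in Section \ref{sec.ineq}.

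\begin{theorem}\label{thm.ineq}
For any tower of order $k$ and height $m$,
$$
\delta(\sigma^-,\sigma^+)\geq\frac{mk^2}{4}\mbox{.}
$$
\end{theorem}

Call a graph $H$ with $N\geq1$ vertices \emph{$k$-cohesive} when $H-Z$ has a component with at least $19N/20$ vertices whenever $|Z|<k$. This component is the \emph{giant} of $H-Z$. The next theorem will be proven in Section \ref{sec.del}.

\begin{theorem}\label{thm.tower}
Let $H$ be a $k$-cohesive graph with $N$ vertices such that $s_{N/2}(H)\leq N/20$. Then $H$ contains a tower of order $\ell=\lceil k/16\rceil$ and height at least $N/(20\ell)$.
\end{theorem}

The announced lower bound is now derived from these two theorems.

\begin{theorem}\label{thm.low}
For any real number $r\geq1$, $\Delta(G)\geq2^{-21}r\,s_r(G)$.
\end{theorem}
\begin{proof}
Let $\beta$ be the largest value of $k|H|$ over the positive integers $k$ and the $k$-cohesive subsets $H$ of $V$. Any non-empty subset $A$ of $V$ then has a set of at most $\beta/|A|$ vertices whose deletion leaves components smaller than $19|A|/20$. Repeat this in the largest component as long as it has more than $|A|/2$ vertices. Since $(19/20)^{14}<1/2$, one obtains
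\begin{equation}\label{eq.beta}
s_{|A|/2}(A)\leq\frac{28\beta}{|A|}\mbox{.}
\end{equation}

Let $H$ and $k$ realize $\beta$, and call $N=|H|$. If $N\geq560k$, then (\ref{eq.beta}) shows that Theorem \ref{thm.tower} applies to $H$. By Theorem \ref{thm.ineq}, $\Delta(G)\geq N\ell/80\geq\beta/1280$.

Now assume that $N<560k$. If $k=1$, then $\Delta(G)\geq1\geq\beta/560$. Otherwise, use the uniform measure on $H$ and the order $\ell=\lfloor k/2\rfloor$. By Lemma \ref{lem.rank}, some set $W$ of $\ell$ vertices of $H$ satisfies $\rho_H(W)=\ell$. As $H\setminus W$ is $\ell$-solid, the sets $H\setminus W$ and $H$ form a tower of height $1$. Hence $\Delta(G)\geq k^2/36\geq\beta/20160$.

In all cases, (\ref{eq.beta}) with $A=V$ yields
\begin{equation}\label{eq.half}
n\,s_{n/2}(G)\leq2^{20}\Delta(G)\mbox{.}
\end{equation}

This holds for every connected graph with at least two vertices. Starting from $G$, and as long as some component $A$ has more than $r$ vertices, delete from it at most $2^{20}\Delta(A)/|A|$ vertices that leave components of size at most $|A|/2$. For each $j\geq0$, the components so treated that satisfy $2^jr<|A|\leq2^{j+1}r$ are disjoint. By Lemma \ref{lem.sub}, at most $2^{20-j}\Delta(G)/r$ vertices are deleted from them. Summing over $j$ completes the proof. \qed
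\end{proof}

Theorems \ref{thm.up} and \ref{thm.low} prove (\ref{eq.main}), and they have the following consequences.

\begin{corollary}\label{cor.h}
For any connected graph $G$ with $n\geq2$ vertices,
$$
\frac{h(G)}{2^{22}\lceil\log_2n\rceil}\leq\Delta(G)\leq2h(G)\mbox{.}
$$
\end{corollary}

Search trees on paths and cycles are binary, so $h(G)$ has order $n\log n$ for these graphs, while $\Delta(G)$ is linear. For complete graphs, $\Delta(G)=h(G)$. Neither bound can therefore be improved by more than a constant factor.

\begin{corollary}\label{cor.ex}
The diameter $\Delta(G)$ has order
\begin{itemize}
\item[(i)] $n^{2-1/q}$ for the grids with equal sides in any fixed dimension $q\geq2$,
\item[(ii)] $n^2/\sqrt{\log n}$ for hypercubes,
\item[(iii)] $n^2$ on a family of graphs if and only if their treewidth has order $n$, which is the case of expanders.
\end{itemize}
Its largest value over planar graphs has order $n^{3/2}$.
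\end{corollary}
\begin{proof}
By the vertex isoperimetric inequalities \cite{BL,Har}, $s_{n/2}(G)$ is $\Omega(n^{1-1/q})$ for grids and $\Omega(n/\sqrt{\log n})$ for hypercubes. Cutting a grid into boxes gives $s_r(G)=O(n/r^{1/q})$. For a hypercube, split the coordinates into $j$ nearly equal blocks and delete the vertices that lie in the middle layer of some block. This gives $s_{n/2^j}(G)=O(j^{3/2}n/\sqrt{\log n})$. For planar graphs, $s_r(G)=O(n/\sqrt r)$ \cite{LT}. In each case, the result follows from (\ref{eq.main}).

If $G$ has treewidth $w\geq2$, then $s_{w/2}(G)\geq w/2$, while $s_r(G)$ is at most $n$ and is $O(wn/r)$. Hence $\Delta(G)$ is $\Omega(w^2)$ and $O(wn\log(2n/w))$, which proves (iii). \qed
\end{proof}

\section{Vertex deletions}\label{sec.del}

Theorem \ref{thm.tower} is proven in this section, and $H$, $N$, $k$, and $\ell$ are as in its statement. The main step is to delete a tenth of the vertices of $H$ while retaining a well connected part of it. The following elementary fact will be used several times: non-negative numbers that are at most $2/3$ and sum to at most $1$ can be split into two groups, each of sum at most $2/3$.

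\begin{definition}
A core is a subset $K$ of $H$ of size at most $9N/10$, together with a probability measure on $K$ such that, whenever $|Z|<\ell$, the graph $K-Z$ has a heavy component and this component lies in the giant of $H-Z$.
\end{definition}

\begin{lemma}\label{lem.core}
The graph $H$ has a core.
\end{lemma}
\begin{proof}
Assume that it has none. For a set $A$ of edges of $H$, call $V(A)$ the set of their ends, and $\partial A$ the set of the vertices of $V(A)$ that are also incident to an edge of $H$ outside $A$. Call $A$ \emph{small} when $|V(A)|\leq N/20$. The \emph{cost} of a family of edge sets is the sum of $|\partial A|$ over its members. Denote
$$
f(b)=\max\{b,\,2b-k/4\}\mbox{.}
$$

It is first shown that any set $A$ with $|V(A)|\leq9N/10$ has a partition into small sets of cost at most $f(|\partial A|)$. The proof is by induction on $b=|\partial A|$.

Assume that $b<k$. If the giant of $H-\partial A$ met $V(A)$, it would be contained in $V(A)$, which has too few vertices. Hence $A$ is itself small.

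Now assume that $b\geq k$. The set $K=V(A)$ with the uniform measure on $\partial A$ is not a core. Let $Z$ witness this, and note that $|Z|<k/16$. There are two cases.

First assume that $K-Z$ has no heavy component. Split its components into two groups $U_1$ and $U_2$ of measure at most $2/3$. Let $A_1$ consist of the edges of $A$ with an end in $U_1$, and let $A_2=A\setminus A_1$. Then $\partial A_i$ is contained in $(\partial A\cap U_i)\cup Z$. Hence there are numbers $a_1$ and $a_2$ in $[b/3,2b/3]$, with sum $b$, such that
$$
|\partial A_i|\leq a_i+k/16<b\mbox{.}
$$
By induction, $A$ has a partition into small sets of cost at most
$$
f(a_1+k/16)+f(a_2+k/16)=2b-k/4\mbox{.}
$$

Now assume that $K-Z$ has a heavy component, disjoint from the giant $D$ of $H-Z$. Then $a=|\partial A\cap D|$ is less than $b/3$. Let $A_1$ consist of the edges of $A$ with an end in $D$. The set $A_2=A\setminus A_1$ is small. Moreover, $\partial A_1$ is contained in $(\partial A\cap D)\cup Z$, and $\partial A_2$ in $(\partial A\setminus D)\cup Z$. By induction on $A_1$, one obtains a partition of $A$ into small sets of cost at most
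$$
2\left(a+\frac{k}{16}\right)+\left(b-a+\frac{k}{16}\right)\leq\frac{4b}{3}+\frac{3k}{16}\leq2b-\frac{k}{4}\mbox{.}
$$
This completes the induction.

Consider a set $S$ that realizes $s_{N/2}(H)$. Split the components of $H-S$ into two groups of at most $2N/3$ vertices. This splits the edges of $H$ into two sets $A$, each with $|V(A)|\leq9N/10$ and $\partial A\subset S$. Hence the edges of $H$ have a partition into small sets of cost at most $4|S|\leq N/5$. Take such a partition of least cost $\gamma$. Note that $\gamma>0$, as the edges of the giant of $H$ would otherwise lie in a single part.

Call $V(A)\setminus\partial A$ the interior of a part $A$. The interiors are disjoint, each has at most $N/20$ vertices, and together they have at least $19N/20-N/5$ vertices. One can therefore form four disjoint families of parts, each with between $N/10$ and $3N/20$ interior vertices. One of these families has cost at most $\gamma/4$. The set $A$ of the edges outside that family satisfies $|V(A)|\leq9N/10$ and $|\partial A|\leq\gamma/4$. It has a partition into small sets of cost at most $\gamma/2$. Together with the family, this gives a partition of cost at most $3\gamma/4$, a contradiction. \qed
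\end{proof}

The deleted vertices are now put back, at most $\ell$ at a time. The measure in the next lemma is that of the core, and the functions $\rho$ are taken with order $\ell$.

\begin{lemma}\label{lem.grow}
Let $K$ be a subset of $H$ that contains a core, with $|K|<19N/20$. There is a set $W$ of at most $\ell$ vertices of $H\setminus K$ such that every heavy subset of $K$ has at least $\ell$ neighbors in $K\cup W$.
\end{lemma}
\begin{proof}
Start from $W=\emptyset$. It suffices to show that, if $\rho_{K\cup W}(W)<\ell$, this quantity can be increased by adding one vertex to $W$.

Let $C$ be the least set that realizes it, and $Z=N_{K\cup W}(C)$. As $C$ is connected and heavy, the definition of a core shows that $C$ lies in the giant of $H-Z$. As $C\subset K$, it is not the whole giant. Hence $C$ is adjacent to a vertex $v$ of $H$ outside $K\cup W$. A heavy subset of $K$ either has more than $|Z|$ neighbors in $K\cup W$, or contains $C$ and gains $v$ as a neighbor. Adding $v$ to $W$ therefore has the desired effect. \qed
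\end{proof}

Theorem \ref{thm.tower} follows. Take a core for $K_0$, and obtain $K_{i+1}$ from $K_i$ by Lemma \ref{lem.grow} as long as $|K_i|<19N/20$. Since $|K_0|\leq9N/10$, this can be done at least $N/(20\ell)$ times.

\section{Proof of the main inequality}\label{sec.ineq}

\begin{proof}[Theorem \ref{thm.ineq}]
Write $\rho_i$ for $\rho_{K_i}$ and call $q=\lceil k/2\rceil$. Consider the triples of integers $(i,a,b)$ such that $0\leq i<m$ and $1\leq a\leq q\leq b\leq k$. Their number is $mq(k+1-q)$, which is at least $mk^2/4$. Say that such a triple is \emph{open} in an ordering when some initial segment $X$ of that ordering satisfies
\begin{equation}\label{eq.open}
\rho_i(X)<a\quad\mbox{and}\quad\rho_{i+1}(X)\geq b\mbox{.}
\end{equation}

All triples are open in $\sigma^-$. Indeed, $X=V\setminus K_i$ is an initial segment of $\sigma^-$, for which $\rho_i(X)=0$ and, by the definition of a tower, $\rho_{i+1}(X)=k$. No triple is open in $\sigma^+$. Indeed, by Lemma \ref{lem.rank}, every initial segment $X$ of $\sigma^+$ satisfies $\rho_i(X)=\min\{|X|,k\}$ for all $i$.

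It remains to show that an exchange closes at most one triple, and that it is effective when it does. Consider the exchange of $u$ with the next vertex $v$, and call $X$ the set of the vertices that precede them. The only initial segment that disappears is $X'=X\cup\{u\}$. If the exchange closes $(i,a,b)$, then $X'$ satisfies (\ref{eq.open}), whereas $X$ and $X'\cup\{v\}$ do not. By monotonicity,
$$
\rho_{i+1}(X)<b\leq\rho_{i+1}(X')\quad\mbox{and}\quad\rho_i(X')<a\leq\rho_i(X'\cup\{v\})\mbox{.}
$$

Now $\rho_i(X')<q\leq\rho_{i+1}(X')$, and $\rho_j(X')$ is non-decreasing in $j$. Hence $i$ is determined by $X'$. As one vertex increases each function by at most $1$, one also has $b=\rho_{i+1}(X')$ and $a=\rho_i(X')+1$. The triple is therefore unique.

Finally, by Lemma \ref{lem.rank}(ii), each of $u$ and $v$ belongs to a connected heavy set disjoint from $X$. Since two heavy sets intersect, $u$ and $v$ lie in the same component of $G-X$, and the exchange is effective. \qed
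\end{proof}

\section{Graphs of bounded treewidth}\label{sec.tw}

Theorem \ref{thm.low} uses one value of $r$ at a time. When the treewidth is bounded, the contributions of all scales can be added, and Theorem \ref{thm.up2} turns out to be sharp.

\begin{theorem}\label{thm.tw}
For every $k$, there is a constant $c_k>0$ such that, if $G$ has treewidth less than $k$, then
$$
c_k\Lambda(G)\leq\Delta(G)\leq68\Lambda(G)\mbox{.}
$$
\end{theorem}

Throughout the section, $G$ has treewidth less than $k$. A standard fact will be needed. Given subsets $Y$ and $F$ of $V$ and a positive integer $p$, there is a set $Z\supset Y$ of size at most $2k(|Y|+p)$ such that each component of $G-Z$ has at most $2k$ neighbors and contains at most $|F|/p$ vertices of $F$. To see this, mark in a rooted tree decomposition at most $p$ nodes whose bags split $F$ as required, and one node for each vertex of $Y$. Then close the marked set under lowest common ancestors and take the union of its bags.

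A nested family of connected sets, called \emph{clusters}, is now built. Initially, all the vertices are \emph{free} and $V$ is the only cluster. When a cluster $H$ is about to be treated, call $F(H)$ the set of its free vertices and $w(H)$ their number. The treatment is as follows.

\begin{enumerate}
\item Pick a vertex $x$ of $H$. If $F(H)=H$, then $x$ is called the \emph{seed} of $H$ and ceases to be free. If, in addition, $H$ is the child of a cluster $H'$, then $x$ is chosen adjacent to a vertex of $Z(H')$, which is called its \emph{successor}.
\item Apply the above fact with $F=F(H)$, $p=8k$, and $Y$ made up of $x$ and of the neighbors of $H$ in $G$. Denote $Z(H)=Z\cap H$.
\item For each vertex $z$ of $Z(H)$ in turn, if $z$ is still free, take a shortest path within $H$ from $z$ to the set of the non-free vertices. The free vertices of this path form a \emph{strand}. They cease to be free, and the successor of each is the next vertex on the path.
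\item The components of $H-Z(H)$ are new clusters, the children of $H$.
\end{enumerate}

Every cluster has at most $2k$ neighbors in $G$, so $|Z(H)|\leq22k^2$. There are at most $n$ clusters, and every child $D$ of $H$ satisfies $w(D)\leq w(H)/(8k)$.

Call \emph{segments} of $H$ the maximal subpaths within $H$ of the strands created before $H$ is treated. They partition $H\setminus F(H)$. As these strands start outside $H$, each segment is preceded on its strand by a neighbor of $H$. Hence $H$ has at most $2k$ segments.

The first of the two lemmas below relies on the alternation argument of Robert Wilber \cite{Wil}, versions of which are applied to trees in \cite{Ber,CLP}.

\begin{lemma}\label{lem.alt}
The sum of $w(H)$ over all clusters is at most $12k(\Delta(G)+n)+2n$.
\end{lemma}
\begin{proof}
Call a cluster $H$ \emph{good} when $w(H)>0$ and at most half of $F(H)$ ceases to be free during its treatment. The other clusters contribute at most $2n$ to the sum.

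Let $H$ be good. Following successors from a vertex of $F(H)$, one stays within $H$ until a segment or the seed of $H$ is reached. Hence, among the vertices of $H$ that are still free after its treatment, there is a set $B$ of at least $w(H)/(4k)$ vertices that all lead to the same segment, or all to the seed. No child of $H$ contains more than half of $B$. Color the children red and blue so that each color covers at least a third of $B$, and color $Z(H)$ red. If $H$ is not good, color all of it red. Each cluster thus has its own coloring.

Define an ordering $\sigma^+_H$ of $H$ recursively, by listing $Z(H)$, then the orderings of the red children, and then those of the blue children. Also define an ordering $\sigma^-_H$ of $F(H)$ recursively. It begins with a shuffle of the orderings $\sigma^-_D$ of the children $D$ of $H$. When $H$ is good, this shuffle is chosen so that the vertices of $B$ alternate in color for as long as possible. The other vertices of $F(H)$ come last, each before its successor. The restriction of $\sigma^+_V$ to $H$ is $\sigma^+_H$. The restriction of $\sigma^-_V$ to $H$ begins with $\sigma^-_H$, and every vertex precedes its successor in $\sigma^-_V$.

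Consider a sequence of exchanges from $\sigma^-_V$ to $\sigma^+_V$, and restrict it to a good cluster $H$. In the corresponding search trees on $H$, call \emph{chain} a sequence of vertices of alternating colors, each a descendant of the previous one. Initially, any two vertices of $B$ are joined, through their successors and their common segment or seed, by a path that avoids the vertices preceding both. Hence the later one is a descendant of the earlier one, and there is a chain with at least $2|B|/3\geq w(H)/(6k)$ vertices. At the end, no chain has more than two vertices.

Consider a rotation that lifts $v$ above $u$. If $u$ and $v$ have the same color, a chain contains at most one of them, and it remains a chain once $u$ is replaced by $v$. Otherwise, it remains a chain once $u$ and at most one other vertex are removed. Therefore, at least $w(H)/(12k)-1$ effective exchanges involve a red and a blue vertex of $H$. The smallest cluster that contains two such vertices is $H$, so no exchange is counted twice. Summing over the good clusters completes the proof. \qed
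\end{proof}

It must still be shown that little is lost by disregarding the vertices that are not free. This is where strands need to be shortest paths.

\begin{lemma}\label{lem.thin}
Let $H$ be a cluster and $r$ an integer greater than $w(H)$. If $L$ segments of $H$ have at least $r$ vertices, then one can delete at most $8L$ vertices from $H$ so that every remaining component $Q$ satisfies $\lambda(Q)\leq(4^{2k}+2k)r$.
\end{lemma}
\begin{proof}
Call a vertex of $H$ \emph{exceptional} when it belongs to $F(H)$ or to a cycle of $H$. Review the strands that provide the segments of $H$, from the newest to the oldest. Let $P$ be one of them, and $U$ the set of the exceptional vertices that belong to $F(H)$ or to a newer strand. In the cluster where $P$ was created, call \emph{height} the distance to the vertices that were not free just before. The heights of adjacent vertices differ by at most $1$, and the vertices of $P$ have distinct positive heights. Every exceptional vertex of positive height belongs to $P$ or to $U$.

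Consider a vertex of $P$ of height $i\geq2$ on a cycle of $H$. If its two neighbors on the cycle belong to $P$, they have heights $i-1$ and $i+1$, and the cycle must contain another vertex of height $i$. In all cases, some vertex of $U$ has height between $i-1$ and $i+1$. Hence $P$ contains at most $3|U|+1$ exceptional vertices. As at most $2k$ strands are reviewed, $H$ has at most $4^{2k}r$ exceptional vertices. Moreover, the segments with fewer than $r$ vertices contain at most $2kr$ vertices in total. This proves the lemma when $L=0$.

Otherwise, take a spanning tree of $H$ that contains the $L$ long segments, and the smallest subtree $R$ of it that contains them. As $R$ has at most $2L$ leaves, it is the union of at most $4L$ edge-disjoint paths whose inner vertices have degree $2$ in $R$. On each of these paths, delete the first and the last vertex that is not exceptional. A vertex on no cycle separates the same pairs in $H$ as in the spanning tree. Hence the non-exceptional vertices of $R$ in a remaining component $Q$ all belong to the same path, and they lie on every path of $Q$ between the first and the last of them. The other vertices of $Q$ have been counted above. \qed
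\end{proof}

\begin{proof}[Theorem \ref{thm.tw}]
Let $r$ be a power of two. Call $n_r$ the number of clusters $H$ with $w(H)\geq r$, and $m_r$ the number of strands with at least $r$ vertices. Delete $Z(H)$ for each of these $n_r$ clusters. The remaining components are clusters with $w(H)<r$. Together, they have at most $m_r+22k^2n_r$ segments with at least $r$ vertices. By Lemma \ref{lem.thin}, there is a set $Y_r$ such that
$$
|Y_r|\leq9(m_r+22k^2n_r)
$$
and every component $Q$ of $G-Y_r$ satisfies $\lambda(Q)\leq Cr$, where $C=4^{2k}+2k$.

List the sets $Y_r$ by decreasing $r$, and then the other vertices. As $\lambda$ is monotone, the tube $t$ of a vertex first listed within $Y_r$ satisfies $\lambda(t)\leq2Cr$. The other tubes satisfy $\lambda(t)\leq C$. Hence
$$
\Lambda(G)\leq(C+1)n+18C\sum_r r\,(m_r+22k^2n_r)\mbox{.}
$$

The strands are disjoint, so $\sum_r r\,m_r\leq2n$. Similarly, $\sum_r r\,n_r\leq2\sum_Hw(H)$. Since $n\leq2\Delta(G)$, the lower bound follows from Lemma \ref{lem.alt}. The upper bound is Theorem \ref{thm.up2}. \qed
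\end{proof}

One can now tell which hereditary classes behave like paths and cycles.

\begin{corollary}
Consider a class of graphs closed under taking induced subgraphs. Its connected members satisfy $\Delta(G)=O(n)$ if and only if they satisfy $\Lambda(G)=O(n)$. In this case, their treewidth is bounded.
\end{corollary}
\begin{proof}
If $\Delta(G)=O(n)$ on the class, then by (\ref{eq.half}), every subgraph of a member has a balanced separator of bounded size. This is known to bound the treewidth \cite{DN}, and Theorem \ref{thm.tw} applies. The converse follows from Theorem \ref{thm.up2}. \qed
\end{proof}

\section{Discussion}\label{sec.disc}

The diameter of a graph associahedron is governed by the separators of the graph, and can be far larger than its number of edges. The following table collects some orders of magnitude. The first column is known from \cite{STT,P17}, and the others are given by Corollary \ref{cor.ex}.
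$$
\begin{array}{c|ccccc}
G & \mbox{ path, cycle } & \mbox{ square grid } & \mbox{ $3$-dim. grid } & \mbox{ hypercube } & \mbox{ expander }\\
\hline
\rule{0pt}{2.8ex}\Delta(G) & n & n^{3/2} & n^{5/3} & n^2/\sqrt{\log n} & n^2
\end{array}
$$

Computing distances is NP-hard already in classical associahedra \cite{Dor}. The diameter of any graph associahedron can nonetheless be approximated efficiently. The algorithm of \cite{FHL} finds a set of $O(s_{n/2}(G)\sqrt{\log n})$ vertices that leaves components of size at most $3n/4$. Applying it recursively gives a search tree whose total depth is at least $\Delta(G)/2$ and, by (\ref{eq.half}) and Lemma \ref{lem.sub}, at most $O(\Delta(G)\log^{3/2}n)$.

The constants have not been optimized, and the methods are too coarse to recover leading coefficients such as the $5/2$ of cyclohedra. It is also not proven here that $\Delta(G)=\Theta(\Lambda(G))$ for all graphs, although this seems likely: in general, the two quantities are only shown to be within a factor $O(\log n)$. Closing this gap would require adding the contributions of towers of unbounded order over many scales, with a single set of deleted vertices that suits all of them.

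\end{document}
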